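# The maximum number of runs in a randomly evolving sequence: exact law, complete expansions and sharp large deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Change $n$ zeros into ones in uniformly random order, and let $X_n$ be the largest number of runs of ones that occurs. Janson proved a central limit theorem for $X_n$ and found two terms of its mean and one of its variance. We expand all moments and the distribution function to every order, and find the exact rate in the central limit theorem. We also give an asymptotic equivalent of $\mathbb P(X_n=h)$ over the entire support. The large deviations have a third-order phase transition at $h=n/4$, with an Airy crossover of width $n^{2/3}$.

## 1. Introduction

Alongside $X_n$ we consider the maximum size $Y_n$ of a random priority queue with $n$ items. To define it, take a uniform perfect matching of $\{1,\dots,2n\}$ and maximize over $k$ the number of pairs with exactly one element at most $k$. Put $X_0=Y_0=0$.

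### Previous results

Janson [12] proved that $(X_n-n/4)/\sqrt n\to N(0,1/16)$, with convergence of all moments, and that
$$\mathbb EX_n=\frac n4+\frac{v_1}2n^{1/3}+o(n^{1/3}),\qquad \operatorname{Var}X_n=\frac n{16}+o(n).$$
Here $v_1=0.996193\ldots$ is the mean of $\max_t(B(t)-t^2/2)$ for a two-sided Brownian motion $B$. This maximum is studied in [2, 4, 11, 13]. Janson also asked for the exact distribution of $X_n$.

The corresponding asymptotics for $Y_n$ are due to Louchard, Kenyon and Schott [14]. Dudek, Grytczuk and Ruciński [5] later studied $Y_n$ as the "sock number". Related corrections to the mean and variance appear in work on Gaussian processes and fibre bundles [3, 15]. To my knowledge, [12] and [14] contain the sharpest previous asymptotics for $X_n$ and $Y_n$.

### New results

Define
$$\Phi(t)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{e^{ts}}{\operatorname{Ai}(s)^2}\,ds,\qquad \mu_r=\Phi^{(r)}(0),\qquad v_r=(-2^{-1/3})^r\mu_r .$$
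For $r=1$ this is the formula for $v_1$ given in [4, 12].

**Theorem 1 (moments).** Every moment of $X_n$ and of $Y_n$ has a complete asymptotic expansion in powers of $n^{-1/3}$, given by (5.1) and (5.2). In particular,
$$\mathbb EX_n=\frac n4+\frac{v_1}2n^{1/3}-\frac14+\frac{2v_2}{15}n^{-1/3}+\frac{v_1}9n^{-2/3}+O(n^{-1}),$$
$$\operatorname{Var}X_n=\frac n{16}-\frac{v_1^2-v_2}4n^{2/3}+\frac{v_1}{12}n^{1/3}+\frac7{48}+\frac2{15}(v_3-v_1v_2)+O(n^{-1/3}),$$
$$\mathbb EY_n=\frac n2+v_1n^{1/3}-\frac34+\frac{4v_2}{15}n^{-1/3}+\frac{v_1}{18}n^{-2/3}+O(n^{-1}),$$
$$\operatorname{Var}Y_n=\frac n4-(v_1^2-v_2)n^{2/3}+\frac{v_1}3n^{1/3}+\frac5{24}+\frac8{15}(v_3-v_1v_2)+O(n^{-1/3}).$$
Moreover, $v_1^2-v_2>0$.

Write $p_\beta(z)=z^\beta e^{-z}/\Gamma(\beta+1)$ for the gamma density and $Q_\beta(z)=1-\int_0^zp_\beta$ for its tail. Let $\mathcal N$ be the standard normal distribution function.

**Theorem 2 (distribution function).** There are constants $\mu_{r,j}$, with $\mu_{r,0}=\mu_r$, such that for every $m\ge1$, uniformly for integers $n/20\le h\le2n$,
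$$\mathbb P(X_n\ge h)=\sum_{r+4j<m}\frac{2^r\mu_{r,j}}{r!}(2h)^{(r-2j)/3}Q_n^{(r)}(4h)+O(n^{-m/6}).\tag{1.1}$$
Uniformly for real $x$,
$$\mathbb P\Big(X_n\le \frac{n+x\sqrt n}4\Big)=\mathcal N(x)-2v_1n^{-1/6}\mathcal N'(x)+2v_2n^{-1/3}\mathcal N''(x)+O(n^{-1/2}).\tag{1.2}$$
Thus the Kolmogorov distance in Janson's limit theorem is asymptotic to $\sqrt{2/\pi}\,v_1n^{-1/6}$. After standardizing $X_n$ by its true mean and variance, the distance is $O(n^{-1/2})$.

Let $L_h=L_h^{(1)}$ be the Laguerre polynomial of parameter 1, and let $a_1=-2.338\ldots$ be the largest zero of $\operatorname{Ai}$. The exact law is
$$\mathbb P(X_n\le h)=\frac{h+1}{n!}\sum_{x:\,L_h(x)=0}\frac{x^{n-2}}{L_h'(x)^2}\qquad(n,h\ge1).\tag{1.3}$$

**Theorem 3 (all point probabilities).** Let $n\to\infty$, let $1\le h\le(n+1)/2$, and put
$$t=2^{2/3}\,\frac{n-4h}{n^{2/3}},\qquad \theta=\frac n{4h}-1.$$

**(a)** If $t\to+\infty$ and $a$ is the largest zero of $L_h$, then
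$$\mathbb P(X_n=h)\sim(1-e^{-4\theta})\frac{(h+1)a^{n-2}}{n!\,L_h'(a)^2}.$$
If also $h/n^{3/4}\to\infty$, then
$$\mathbb P(X_n=h)\sim\frac{2(2h)^{1/3}}{\operatorname{Ai}'(a_1)^2}\,(e^{4\theta}-1)\,e^{2a_1\theta(2h)^{1/3}}\,p_n(4h).$$

**(b)** If $t=O(1)$, then $\mathbb P(X_n=h)=4p_n(4h)\,\Phi(t)\,(1+O(n^{-1/3}))$.

**(c)** If $t\to-\infty$, then
$$\mathbb P(X_n=h)\sim4\sqrt{\pi n}\,\Big(1-\frac n{4h}\Big)^{3/2}\,2^{-n-1}\binom{n+1}{2h}.$$

Every sequence $h(n)$ has a subsequence in one of these regimes, and (b) contains the local central limit theorem. By Stirling's formula, if $h/n\to x\in(0,\frac12]$, then $-n^{-1}\log\mathbb P(X_n=h)$ tends to
$$I(x)=\begin{cases}4x-1-\log 4x,&x\le\frac14,\\ \log2+2x\log 2x+(1-2x)\log(1-2x),&x\ge\frac14.\end{cases}$$
At $x=\frac14$ this function is $C^2$, but $I'''$ jumps from $-128$ to $0$.

The path encodings and rational generating functions that we start from are classical [6, 7, 8], and (1.3) follows quickly from them. Airy and Liouville–Green approximations to Laguerre polynomials are also classical [9, 10]. We prove the versions we need. The main contribution is Theorems 1–3. The general pattern counts of [12, §7] are not treated.

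## 2. Exact formulas

We use the encoding of Françon and Viennot [8]. At each time, list the runs from left to right, writing each run as the word of times at which its places were filled. If there are $k$ words, the next letter either starts a new word ($k+1$ ways), is attached to an end of a word ($2k$ ways), or joins two consecutive words ($k-1$ ways). Sequences of moves ending in a single word of length $n$ correspond bijectively to permutations, because the earlier lists are recovered by cutting the final word at its later letters.

Let $M_h$ be the $h\times h$ tridiagonal matrix with entries $k-1,\,2k,\,k+1$ in row $k$. Then $n!\,\mathbb P(X_n\le h)=(M_h^{n-1})_{11}$, so
$$R_h(z):=\sum_{n\ge1}n!\,\mathbb P(X_n\le h)z^{-n}=\big((z-M_h)^{-1}\big)_{11}=\frac{N_h(z)}{P_h(z)}.$$
The determinant $P_h$ and the cofactor $N_h$ both satisfy $w_h=(z-2h)w_{h-1}-h(h-1)w_{h-2}$, with $P_0=1$, $P_1=z-2$, $N_0=0$, $N_1=1$. Hence $P_h=(-1)^hh!\,L_h$ and $N_hP_{h-1}-N_{h-1}P_h=h!(h-1)!$. This gives
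$$\sum_{n\ge1}n!\,\mathbb P(X_n=h)z^{-n}=\frac{h!\,(h-1)!}{P_h(z)P_{h-1}(z)}.\tag{2.1}$$
The zeros of $P_h$ are positive, simple and interlace those of $P_{h-1}$. They are less than $4h$, as the row sums of $M_h$ show.

Matchings are encoded by Dyck paths in which a down step from height $k$ has weight $k$. The transfer matrix on the heights $0,\dots,h-1$ has as characteristic polynomial the monic Hermite polynomial $\mathrm{He}_h$, whose zeros satisfy $x^2<4h$.

To treat both models together, we attach the following parameters to $h\ge1$.

| $Z_n$ | $\gamma$ | $\lambda$ | $\ell$ | $\alpha$ |
|---|---|---|---|---|
| $X_n$ | $0$ | $1/2$ | $h-1$ | $1$ |
| $Y_n$ | $1/2$ | $1$ | $\lfloor h/2\rfloor$ | $-1/2$ for even $h$, $1/2$ for odd $h$ |

Put
$$\kappa=\ell+\frac{\alpha+1}2=\frac{h+\gamma}{2\lambda},\qquad K(z)=\frac{\Gamma(\ell+\alpha+1)}{\ell!}\,\frac{e^z}{z^{\alpha+1}L_\ell^{(\alpha)}(z)^2},$$
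with principal branches. Recall that
$$\mathrm{He}_h(x)=(-2)^\ell\,\ell!\,x^{h-2\ell}L_\ell^{(\alpha)}(x^2/2)\tag{2.2}$$
for the parameters in the second row. So in both models the zeros of $L^{(\alpha)}_\ell$ lie in $(0,4\kappa)$.

In both models the paths of height at most $h$ have total weight at most $(4h)^n$, and there are at least $n!$ outcomes. Therefore
$$\mathbb P(Z_n\le n/12)\le(e/3)^n.\tag{2.3}$$

**Lemma 4.** Let $T_n=\sum_{k=1}^np_{k-\gamma}=Q_{n-\gamma}-Q_{-\gamma}$. Then $T_nK$ is a rational function, and
$$\mathbb P(Z_n\ge h)=\frac1{2\pi i}\oint_{|z|=4\kappa}T_n(z)K(z)\,dz.$$

*Proof.* Let $\Delta_n=\mathbb P(Z_n\ge h)-\mathbb P(Z_{n-1}\ge h)$. By Cauchy's formula and summation over $n$, it suffices to show that
$$\sum_{n\ge1}\Gamma(n+1-\gamma)\Delta_nz^{-n}=z^{1-\gamma}e^{-z}K(z).\tag{2.4}$$

For $X_n$, comparing coefficients gives
$$\sum_{n\ge1}n!\,\Delta_nz^{1-n}=1+(1-z)R_{h-1}-zR_{h-1}'.$$
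Multiplied by $P_{h-1}^2$, the right side is a polynomial. The left side begins with the term $h!(h-1)!\,z^{2-2h}$: to have $h$ runs one needs $n\ge2h-1$, and for $n=2h-1$ the odd places must be filled first. The polynomial is therefore constant, and
$$1+(1-z)R_{h-1}-zR_{h-1}'=\frac h{L_{h-1}(z)^2}.\tag{2.5}$$
This is (2.4).

For $Y_n$, the function $R(x)=\sum_{n\ge0}(2n-1)!!\,\mathbb P(Y_n<h)x^{-2n-1}$ is rational with denominator $\mathrm{He}_h$. We have
$$\sum_{n\ge1}(2n-1)!!\,\Delta_nx^{-2n}=1-xR-R'.$$
The left side begins with $h!\,x^{-2h}$, so by the same argument it equals $h!/\mathrm{He}_h(x)^2$. Now put $x^2=2z$ and use (2.2) and $(2n-1)!!=2^n\Gamma(n+\frac12)/\sqrt\pi$ to obtain (2.4). ∎

Comparing double poles in (2.5), with $h+1$ in place of $h$, gives at each zero $x$ of $L_h$
$$\operatorname{Res}_{z=x}R_h=\frac{h+1}{xL_h'(x)^2}.\tag{2.6}$$
The partial fraction expansion of $R_h$ now proves (1.3).

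## 3. The Airy approximation

Fix $\alpha$ and let $\ell\to\infty$. Put $\varepsilon=(2\kappa)^{-1/3}$ and
$$z=4\kappa(1+\varepsilon^2s)=4\kappa+2s/\varepsilon,$$
$$\mathcal A_\kappa(s)=(-1)^\ell\Big(\frac{\varepsilon\,\ell!}{2\Gamma(\ell+\alpha+1)}\Big)^{1/2}z^{(\alpha+1)/2}e^{-z/2}L_\ell^{(\alpha)}(z).$$
With this normalization, $K(z)\,dz=\mathcal A_\kappa(s)^{-2}\,ds$.

**Lemma 5.** There are functions $A_j\in\mathbb R[s]\operatorname{Ai}+\mathbb R[s]\operatorname{Ai}'$ and a constant $C_0$ such that, for every $J$ and complex $|s|\le\log\kappa$,
$$\mathcal A_\kappa(s)=\sum_{j<J}\varepsilon^{2j}A_j(s)+O_J\big(\varepsilon^{2J}e^{C_0|s|^{3/2}}\big).$$
Here $A_0=\operatorname{Ai}$ and $A_1=\frac15(s\operatorname{Ai}-s^2\operatorname{Ai}')$.

*Proof.* The Laguerre generating function gives
$$(-1)^\ell e^{-z/2}L_\ell^{(\alpha)}(z)=[\zeta^\ell]\,(1+\zeta)^{-\alpha-1}\exp\Big(\frac z2\,\frac{\zeta-1}{\zeta+1}\Big).$$
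Substituting $\zeta=e^{-2w}$ in Cauchy's formula turns this into
$$\frac1{\pi i}\int_\Lambda(2\cosh w)^{-\alpha-1}e^{2\kappa w-(z/2)\tanh w}\,dw,$$
where $\Lambda$ may be taken to be the broken line from $\frac\pi4(1-2i)$ through $0$ to $\frac\pi4(1+2i)$.

For $0\le x\le\pi/4$ we have $\sinh x\le\sin2x$, by convexity and a check at the endpoints. Hence $\cosh2x+\cos4x\le2$, and for $w=x(1\pm2i)$,
$$\operatorname{Re}(w-\tanh w)=x-\frac{\sinh2x}{\cosh2x+\cos4x}\le-\tfrac23x^3.\tag{3.1}$$

Setting $w=\varepsilon v$ gives
$$\mathcal A_\kappa(s)=\Big(\frac{\kappa^\alpha\,\Gamma(\kappa+\frac{1-\alpha}2)}{\Gamma(\kappa+\frac{1+\alpha}2)}\Big)^{1/2}\frac1{2\pi i}\int_{\Lambda/\varepsilon}f(\varepsilon)\,dv,$$
where
$$f(\eta)=\frac{(1+\eta^2s)^{(\alpha+1)/2}}{(\cosh\eta v)^{\alpha+1}}\exp\Big(\frac{\eta v-\tanh\eta v}{\eta^3}-s\,\frac{\tanh\eta v}\eta\Big).$$
By Stirling's series and the identity $B_k(1-x)=(-1)^kB_k(x)$ for Bernoulli polynomials, the gamma prefactor has an expansion in powers of $\kappa^{-2}=4\varepsilon^6$, with leading term 1.

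The Taylor series of $f$ at $\eta=0$ is even, and its coefficients are polynomials in $v,s$ times $e^{v^3/3-sv}$. For $0\le\eta\le\varepsilon$ we have $\eta v\in\Lambda$. By (3.1), each derivative of $f$ is then bounded by a polynomial in $|v|,|s|$ times $e^{-c|v|^3+C|s||v|}$, where $c,C>0$ do not depend on the order of the derivative.

Apply Taylor's theorem, integrate, and extend the two segments to infinite rays. Since $C|s||v|\le\frac c2|v|^3+C'|s|^{3/2}$, the errors have the stated size. The formula
$$\frac1{2\pi i}\int v^ke^{v^3/3-sv}\,dv=(-1)^k\operatorname{Ai}^{(k)}(s)$$
and Airy's equation give the form of $A_j$. The polynomial at order $\eta^2$ is $\frac{\alpha+1}2(s-v^2)-\frac2{15}v^5+\frac13sv^3$. It yields $A_1=\frac2{15}\operatorname{Ai}^{(5)}-\frac s3\operatorname{Ai}^{(3)}=\frac15(s\operatorname{Ai}-s^2\operatorname{Ai}')$. ∎

Define $W_j$ by the formal identity $\sum_j\varepsilon^{2j}W_j=(\sum_j\varepsilon^{2j}A_j)^{-2}$. In the strip $|\operatorname{Re}s|\le1$, the function $\operatorname{Ai}$ has no zeros, $\operatorname{Ai}'/\operatorname{Ai}=O(1+|s|^{1/2})$, and $\log|\operatorname{Ai}(s)|\sim\frac{\sqrt2}3|s|^{3/2}$ as $|s|\to\infty$ [16, §§9.7, 9.9]. Thus $s^rW_j(s)=O(e^{-|s|^{3/2}/2})$ in the strip, and we may define
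$$\mu_{r,j}=\frac1{2\pi i}\int_{-i\infty}^{i\infty}s^rW_j(s)\,ds.$$
Since $W_0=\operatorname{Ai}^{-2}$ and $W_1=-\frac15(s^2\operatorname{Ai}^{-2})'$,
$$\mu_{r,0}=\mu_r,\qquad\mu_{r,1}=\tfrac r5\,\mu_{r+1}.\tag{3.2}$$

Fix $B>0$ and put $\rho=(2B\log\kappa)^{2/3}$. For $|s|\le2\rho$, the factor $e^{C_0|s|^{3/2}}$ is at most a fixed power of $\kappa$, so it can be absorbed by taking more terms in Lemma 5. Each $A_j/\operatorname{Ai}$ grows at most polynomially in the strip. Hence, for every $J$, uniformly for $|\operatorname{Re}s|\le1$ and $|s|\le2\rho$,
$$\frac{\mathcal A_\kappa(s)}{\operatorname{Ai}(s)}=\sum_{j<J}\varepsilon^{2j}\frac{A_j(s)}{\operatorname{Ai}(s)}+O\big(\varepsilon^{2J}(1+|s|)^{C}\big),\tag{3.3}$$
with $C=C(J,B)$. Inverting and squaring gives
$$\mathcal A_\kappa(s)^{-2}=\sum_{j<J}\varepsilon^{2j}W_j(s)+O\big(\varepsilon^{2J}e^{-|s|^{3/2}/2}\big).\tag{3.4}$$

Let $\mathcal C$ be the arc of the circle $|z|=4\kappa$ on which $|s|\le\rho$. On this circle $\operatorname{Re}s=-\varepsilon^2|s|^2/2$. So $\mathcal C$ lies in the strip for large $\kappa$, and $\operatorname{Re}z=4\kappa+o(1)$ on $\mathcal C$. The rest of the circle is controlled by the following elementary fact:
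$$\text{for }x>0,\quad|4\kappa e^{i\varphi}-x|\ \text{ increases with }|\varphi|\in[0,\pi].\tag{3.5}$$

## 4. Proof of Theorem 2

Write $Q=Q_{n-\gamma}$. We prove, for both models and uniformly for $n/20\le h\le2n$, that
$$\mathbb P(Z_n\ge h)=\sum_{r+4j<m}\frac{2^r\mu_{r,j}}{r!}(2\kappa)^{(r-2j)/3}Q^{(r)}(4\kappa)+O(n^{-m/6}).\tag{4.1}$$
For $X_n$ this is (1.1). We start from Lemma 4, noting that $\kappa\asymp n$.

**Off the arc.** The function $e^zT_n(z)$ is a sum of powers of $z$ with positive coefficients. So on the circle, $|e^zT_n(z)|\le e^{4\kappa}T_n(4\kappa)\le e^{4\kappa}$. By (3.5), off $\mathcal C$ the quantity $|e^{-z}K(z)|$ is at most its value at the endpoints of $\mathcal C$. By (3.4), that value is $O(e^{-4\kappa}\kappa^{-B})$. The integral off $\mathcal C$ is therefore $O(n^{1-B})$.

**On the arc.** Here $T_n-Q=-Q_{-\gamma}$ is exponentially small. If $|x+iy-4\kappa|\le2\sqrt n$, then
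$$|p_{n-\gamma}(x+iy)|=p_{n-\gamma}(x)\,(1+y^2/x^2)^{(n-\gamma)/2}=O(p_{n-\gamma}(x))=O(n^{-1/2}).$$
Cauchy's estimates give
$$Q^{(r)}(z)=O(n^{-r/2})\qquad\text{for }|z-4\kappa|\le\sqrt n.\tag{4.2}$$
They also show that $Q^{(r)}(4\kappa)$ is exponentially small for $r\ge1$ if $4\kappa/n$ stays away from 1. By (4.2), on $\mathcal C$,
$$Q(z)=\sum_{r<m}\frac{Q^{(r)}(4\kappa)}{r!}\Big(\frac{2s}\varepsilon\Big)^r+O(n^{-m/6}|s|^m).$$
Multiply this by (3.4) and integrate. By Cauchy's theorem in the strip,
$$\frac1{2\pi i}\int_{\mathcal C}s^rW_j\,ds=\mu_{r,j}+O(n^{-B}).$$
The term with indices $(r,j)$ is $O(n^{-(r+4j)/6})$. Taking $B$ and $J$ large proves (4.1).

**Lemma 6.** We have $\mu_{0,0}=1$, and $\mu_{0,j}=0$ for $j\ge1$. The constants $\mu_{r,j}$ are the same for $\alpha=\frac12$ and $\alpha=-\frac12$.

*Proof.* Take $n=12h$ in (4.1), with $h\to\infty$ and of fixed parity. The left side is exponentially close to 1 by (2.3). So is $Q(4\kappa)$, while its derivatives are exponentially small. Thus the asymptotic series $\sum_j\mu_{0,j}\varepsilon^{2j}$ equals 1.

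Laguerre's differential equation reads
$$\mathcal A_\kappa''=\Big(\frac s{1+\varepsilon^2s}+\frac{(\alpha^2-1)\varepsilon^4}{4(1+\varepsilon^2s)^2}\Big)\mathcal A_\kappa.$$
The expansion in Lemma 5 is locally uniform in complex $s$, so it may be differentiated. Hence $A_j''-sA_j$ is determined by $\alpha^2$ and $A_0,\dots,A_{j-1}$.

Suppose that $A_0,\dots,A_{j-1}$ agree for $\alpha=\pm\frac12$. The difference of the two functions $A_j$ solves Airy's equation and decays at $+\infty$, so it equals $c\operatorname{Ai}$. The two values of $\mu_{0,j}$ then differ by $-2c$, which forces $c=0$. Induction finishes the proof. ∎

To obtain (1.2), take $m=3$ in (1.1). For $|x|\le\log n$, the Berry–Esseen theorem and Stirling's formula give
$$Q_n(n+x\sqrt n)=1-\mathcal N(x)+O(n^{-1/2}),$$
$$n^{r/2}Q_n^{(r)}(n+x\sqrt n)=-\mathcal N^{(r)}(x)+O(n^{-1/2})\qquad(r=1,2).$$
Rounding $h$ changes $x$ by $O(n^{-1/2})$, and $2h=\frac n2(1+O(n^{-1/2}\log n))$. This proves (1.2) for $|x|\le\log n$, and monotonicity extends it to all $x$.

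The last assertion of Theorem 2 uses Theorem 1, whose proof does not depend on it. By that theorem, $(4X_n-n)/\sqrt n$ has mean $2v_1n^{-1/6}+O(n^{-1/2})$ and variance $1+4(v_2-v_1^2)n^{-1/3}+O(n^{-2/3})$. By Taylor's theorem, the normal distribution function with these parameters also has the expansion (1.2). ∎

## 5. Proof of Theorem 1

Let $2U$ have density $p_{n-\gamma}$. For fixed real $b$, Stirling's series gives a complete expansion
$$\omega_b:=\mathbb EU^b=2^{-b}\frac{\Gamma(n+1-\gamma+b)}{\Gamma(n+1-\gamma)}\sim\Big(\frac n2\Big)^b\Big(1+\frac{b(b+1-2\gamma)}{2n}+\cdots\Big).\tag{5.1}$$

Let $f$ be a fixed polynomial of degree $\nu$. Put $F(x)=\int_{x-1}^xf$ and $G(y)=F(\lambda y-\gamma)$. We claim that, for every $J\ge1$,
$$\mathbb Ef(Z_n)=\mathbb EG(U)+\sum_{\substack{r\ge1,\ j\ge0\\ r+j<J}}\frac{(-1)^r\mu_{r,j}}{r!}\,\mathbb E\Big[\partial_y^{\,r-1}\big(y^{(r-2j)/3}G'(y)\big)\Big|_{y=U}\Big]+O(n^{\nu-2J/3}).\tag{5.2}$$
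Each expectation on the right is a finite combination of the $\omega_b$ with $b\in\frac13\mathbb Z$. So (5.2) yields the complete expansions.

**Proof of (5.2).** Let $h_0=\lfloor n/12\rfloor$ and $h_1=2n$. Let $\Sigma(x)$ be the sum in (4.1), with $m=4J$ and $2\kappa=(x+\gamma)/\lambda$. By Lemma 6 this is a single smooth function of $x$, also for $Y_n$. Since $F'(h)=f(h)-f(h-1)$, summation by parts together with (2.3) and (4.1) gives
$$\mathbb Ef(Z_n)=f(h_0)+\sum_{h_0<h\le h_1}F'(h)\Sigma(h)+O(n^{\nu-2J/3}).$$

Apply the Euler–Maclaurin formula of high order $k$. By (4.2), $(F'\Sigma)^{(k)}=O(n^{\nu-1-k/2})$, so the remainder is negligible. Up to exponentially small errors, $\Sigma(h_0)=1$, $\Sigma(h_1)=0$, and the derivatives of $\Sigma$ vanish at both endpoints. With the convention $B_1=+\frac12$ we have $f=\sum_{i\ge0}B_iF^{(i)}/i!$, so the boundary terms add up to $F(h_0)-f(h_0)$. Hence
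$$\mathbb Ef(Z_n)=F(h_0)+\int_{h_0}^{h_1}F'(x)\Sigma(x)\,dx+O(n^{\nu-2J/3}).$$

Substitute $x=\lambda y-\gamma$, so that $y=2\kappa$ and $2^rQ^{(r)}(2y)=\partial_y^r\,\mathbb P(U>y)$. By Lemma 6, the terms with $r=0$ together with $F(h_0)$ give $\mathbb EG(U)$. For $r\ge1$, integrating by parts $r-1$ times gives the $(r,j)$ term of (5.2). In these steps the discarded boundary terms and gamma tails are exponentially small. The $(r,j)$ term is $O(n^{\nu-2(r+j)/3})$, so the terms with $r+j\ge J$ can be dropped. This proves (5.2).

**Mean and variance.** Let $V=(Z_n+\gamma+\frac12)/\lambda$. Its first two moments correspond to $G(y)=y$ and $G(y)=y^2+1/(12\lambda^2)$. With $J=4$, formulas (5.2) and (3.2) give
$$\mathbb EV=\omega_1-\mu_1\omega_{1/3}+\tfrac2{15}\mu_2\omega_{-1/3}-\mu_{1,2}\,\omega_{-1}+O(n^{-5/3}),$$
$$\mathbb EV^2=\omega_2+\frac1{12\lambda^2}-2\mu_1\omega_{4/3}+\tfrac{19}{15}\mu_2\omega_{2/3}-2\mu_{1,2}-\tfrac4{15}\mu_3+O(n^{-2/3}).$$
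Now use (5.1), $\omega_1=(n+1-\gamma)/2$ and $\omega_{b+1}=(\omega_1+b/2)\omega_b$. The constant $\mu_{1,2}$ cancels in the variance, and we get
$$\mathbb EV=\frac{n+1-\gamma}2+v_1n^{1/3}+\frac{4v_2}{15}n^{-1/3}+\frac{2-3\gamma}9v_1n^{-2/3}+O(n^{-1}),$$
$$\operatorname{Var}V=\frac{n+1-\gamma}4+(v_2-v_1^2)n^{2/3}+\frac{v_1}3n^{1/3}+\frac1{12\lambda^2}+\frac8{15}(v_3-v_1v_2)+O(n^{-1/3}).$$
Since $Z_n=\lambda V-\gamma-\frac12$, these are the four stated expansions. The inequality $v_2<v_1^2$ follows from the next lemma. ∎

**Lemma 7.** We have $\Phi>0$ on $\mathbb R$, and $\mu_2<\mu_1^2$.

*Proof.* Let $g(x)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{xs}\operatorname{Ai}(s)^{-1}ds$. Balabdaoui and Wellner [1, Proposition 2.2] proved that $g$ is nonnegative and log-concave. (Their function is a positive multiple of $g(-x)$.) The decay of $1/\operatorname{Ai}$ shows that $g$ is entire and is a nonzero Schwartz function on $\mathbb R$. Hence $g>0$, and $\psi=g'/g$ is strictly decreasing. It follows that $\Phi=g*g>0$.

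Since $\Phi(0)=1$ by Lemma 6, there is a symmetric random variable $\xi$ with density $g(x)g(-x)$. From $\Phi'=g'*g$ and $\Phi''=g'*g'$ we get
$$\mu_2-\mu_1^2=\operatorname{Cov}\big(\psi(\xi),\psi(-\xi)\big).$$
This is negative, because one function of $\xi$ is strictly decreasing and the other is strictly increasing. ∎

## 6. Proof of Theorem 3

From now on $\alpha=1$ and $\varepsilon=(2h)^{-1/3}$. Put
$$u_h(z)=(-1)^{h-1}ze^{-z/2}L_{h-1}(z)=\varepsilon^{-2}\mathcal A_h(s),\qquad z=4h+2s/\varepsilon.$$
At the same point $z$ we have $u_{h+1}(z)=\tilde\varepsilon^{-2}\mathcal A_{h+1}(\tilde s)$, where $\tilde\varepsilon=(2h+2)^{-1/3}$ and $\tilde s=(\tilde\varepsilon/\varepsilon)s-2\tilde\varepsilon$.

Let $d=n+1-2h$, and let $H_d$ be the complete homogeneous symmetric polynomial of degree $d$ in the $2h-1$ zeros of $P_hP_{h-1}$. Then (2.1) gives
$$\mathbb P(X_n=h)=\frac1{2\pi i}\oint_{|z|=4h}\frac{z\,p_n(z)\,dz}{u_h(z)u_{h+1}(z)}=\frac{h!\,(h-1)!}{n!}\,H_d.\tag{6.1}$$
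By a geometric variable of ratio $q$ we mean one with probabilities $(1-q)q^k$, $k\ge0$.

### Part (b)

On $\mathcal C$ we have $\tilde s=s+O(\varepsilon)$ and
$$\log\frac{p_n(z)}{p_n(4h)}=n\log(1+\varepsilon^2s)-4h\varepsilon^2s=ts+O\big(\varepsilon(1+|s|)^2\big).$$
By (3.3), the differential in (6.1) therefore equals
$$4p_n(4h)\,\frac{e^{ts}}{\operatorname{Ai}(s)^2}\Big(1+O\big(\varepsilon(1+|s|)^C\big)\Big)\,ds$$
on $\mathcal C$. The integrand in (6.1) is a constant times $z^{n-1}/(P_hP_{h-1})$. So by (3.5), the rest of the circle contributes $O(p_n(4h)n^{1-B})$. For large $B$ we obtain
$$\mathbb P(X_n=h)=4p_n(4h)\big(\Phi(t)+O(\varepsilon)\big).$$
Lemma 7 turns this into a relative error. ∎

### Part (a)

The case $h=1$ follows from (1.3), so let $h\ge2$. Let $a>b$ be the largest zeros of $P_h$ and $P_{h-1}$. By interlacing, the other $2h-3$ zeros $c_i$ of $P_hP_{h-1}$ are less than $b$. Let $S$ be a sum of independent geometric variables of ratios $c_i/a$.

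The complete symmetric polynomial of degree $k$ in $a,b$ is $(a^{k+1}-b^{k+1})/(a-b)$. Grouping the terms of $H_d$ by their degree in the $c_i$ gives
$$H_d=\frac{a^{d+1}}{(a-b)\prod_i(1-c_i/a)}\ \mathbb E\big(1-(b/a)^{d+1-S}\big)_+.$$
The prefactor equals $a^{n-1}/(P_hP_{h-1})'(a)$. Put $\chi(x)=(1-e^{-x})_+$ and $D=(d+1-S)\log(a/b)$. By (2.1), (2.6) and (6.1),
$$\mathbb P(X_n=h)=\frac{(h+1)a^{n-2}}{n!\,L_h'(a)^2}\ \mathbb E\chi(D).\tag{6.2}$$
We must show that $\mathbb E\chi(D)\sim\chi(4\theta)$. For fixed $h$, both sides tend to 1. Passing to subsequences, we may assume that $h\to\infty$.

By Lemma 5 and Rouché's theorem, $\mathcal A_h$ has exactly one zero in a small neighbourhood of $[a_1,0]$, located at $a_1+O(\varepsilon^2)$. It has no zero on $[0,\infty)$. The same holds for $\mathcal A_{h+1}$, so
$$b=4h+2a_1(2h)^{1/3}+O(h^{-1/3}),\qquad a=b+4+O(h^{-1/3}).\tag{6.3}$$
In particular, $\log(a/b)\sim1/h$.

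Let $s_a,s_b$ be the values of $s$ at $z=a,b$. By Lemma 5 and the maximum principle,
$$\frac{\mathcal A_h(s)\mathcal A_{h+1}(\tilde s)}{(s-s_a)(s-s_b)}\longrightarrow\frac{\operatorname{Ai}(s)^2}{(s-a_1)^2}$$
locally uniformly, and the limit does not vanish at $a_1$. As a function of $z$, the left side is a constant times $z^2e^{-z}\prod_i(z-c_i)$. Taking two logarithmic derivatives at $z=a$ gives
$$\sum_i\frac1{a-c_i}=1+O(\varepsilon),\qquad\sum_i\frac1{(a-c_i)^2}=O(\varepsilon^2).$$
Consequently
$$\mathbb ES=\sum_i\frac a{a-c_i}-(2h-3)=2h+O(h^{2/3}),\qquad\operatorname{Var}S=\sum_i\frac{ac_i}{(a-c_i)^2}=O(h^{4/3}).$$

Since $h^{2/3}=o(n-4h)$, it follows that $D/(4\theta)\to1$ in $L^1$. Concavity of $\chi$ on $[0,\infty)$ gives $|\chi(yx)-\chi(x)|\le|y-1|\chi(x)$ for $x>0$ and all real $y$. Hence $\mathbb E\chi(D)\sim\chi(4\theta)$, which proves the first formula.

For the second formula, the prefactor in (6.2) equals $(h+1)p_n(a)/u_{h+1}'(a)^2$, and Lemma 5 gives $u_{h+1}'(a)\sim\operatorname{Ai}'(a_1)/(2\varepsilon)$. By (6.3),
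$$\log\frac{p_n(a)}{p_n(4h)}=\theta\big(4+2a_1(2h)^{1/3}\big)+O(nh^{-4/3}).$$
The error tends to 0 when $h/n^{3/4}\to\infty$. ∎

### Part (c)

We first estimate $u_h$ to the right of its zeros.

**Lemma 8.** Let $z>4h$ and $\tau=\sqrt{1-4h/z}$, and suppose that $h\tau^3\to\infty$. Put
$$M=h\,\frac{1-\tau}{1+\tau}=\frac{4h^2}{z(1+\tau)^2}.$$
Then, with sums over the $h$ zeros $x$ of $u_h$,
$$u_h(z)\sim\sqrt{\frac h{2\pi\tau}}\;e^{-z\tau/2}\Big(\frac{1+\tau}{1-\tau}\Big)^h,$$
$$\sum_x\frac x{z-x}=M\Big(1+O\Big(\frac1{h\tau^2}\Big)\Big),\qquad\sum_x\frac{zx}{(z-x)^2}\sim\frac M\tau.$$

*Proof.* Laguerre's equation reads $u_h''=\frac14\tau^2u_h$. On $(4h,\infty)$ the function $u_h$ is therefore positive and convex, and it tends to 0. Hence
$$y:=-\frac{u_h'}{u_h}=\frac12-\sum_x\frac1{z-x}>0,\qquad y^2=\frac{\tau^2}4+y',\qquad 2yy'-y''=\frac h{z^2}.$$

Put $\delta=1/(z\tau^3)$, which tends to 0. Since $y'=\sum_x(z-x)^{-2}>0$, we have $y\ge\tau/2$. Since $z-x\ge z\tau^2$ for every zero,
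$$0\le-y''\le\frac{2y'}{z\tau^2}\le4\delta yy'.$$
In particular $y'\le h/(z^2\tau)\le\delta\tau^2/4$, and so $y=\frac\tau2(1+O(\delta))$. Substituting back gives
$$y'=\frac h{z^2\tau}(1+O(\delta)),\qquad y-\frac\tau2=\frac{y'}{y+\tau/2}=\frac h{z^2\tau^2}(1+O(\delta)).$$

The two sums in the lemma are therefore
$$z(\tfrac12-y)-h=M+O\Big(\frac h{z\tau^2}\Big),\qquad z^2y'-z(\tfrac12-y)=\frac M\tau+O\Big(\frac h{z\tau^4}\Big).$$
As $M\asymp h^2/z$, this proves the last two claims.

Finally, let $\hat u=\tau^{-1/2}e^{-z\tau/2}\big(\frac{1+\tau}{1-\tau}\big)^h$. Then $-\hat u'/\hat u=\frac\tau2+\frac{\tau'}{2\tau}$, and $\frac{\tau'}{2\tau}=\frac h{z^2\tau^2}$. Thus $(\log(u_h/\hat u))'=O(\tau'/(z\tau^4))$, whose integral over $[z,\infty)$ is $O(\delta)$. At $z=\infty$ the ratio $u_h/\hat u$ equals $h^he^{-h}/(h-1)!$, which is asymptotic to $\sqrt{h/(2\pi)}$. ∎

Now let $t\to-\infty$ and put $N=n+1$. If $d=0$, then (6.1) gives $\mathbb P(X_n=h)=2/\binom{2h}h\sim2\sqrt{\pi h}\,4^{-h}$, which agrees with (c).

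For $d\ge1$ choose $z=N^2/(2d)$. Then
$$\tau=\frac{4h}N-1,\qquad z(1-\tau)=N,\qquad\frac{1+\tau}{1-\tau}=\frac{2h}d,\qquad M=\frac d2,\qquad N\tau^3\to\infty.$$
Lemma 8 applies to both $h$ and $h+1$ at this $z$. Increasing $h$ by at most 1 at fixed $z$ changes $\tau$, $1-\tau$ and $M$ by factors $1+O(1/(N\tau^2))$. Moreover, at fixed $z$,
$$\partial_h\Big(-\frac{z\tau}2+h\log\frac{1+\tau}{1-\tau}\Big)=\log\frac{1+\tau}{1-\tau}.$$
It follows that
$$u_h(z)u_{h+1}(z)\sim\frac h{2\pi\tau}\,e^{-z\tau}\Big(\frac{2h}d\Big)^{2h+1}.\tag{6.4}$$

Let $S$ now be a sum of independent geometric variables of ratios $x/z$, one for each zero $x$ of $P_hP_{h-1}$. Then $\mathbb P(S=d)=z^{-n}H_d\,P_h(z)P_{h-1}(z)$, so (6.1) becomes
$$\mathbb P(X_n=h)=\frac{z^2p_n(z)}{u_h(z)u_{h+1}(z)}\,\mathbb P(S=d).\tag{6.5}$$
By Lemma 8, $\mathbb ES=d\,(1+O(1/(N\tau^2)))$ and $\sigma^2:=\operatorname{Var}S\sim d/\tau$. We claim that
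$$\mathbb P(S=d)\sim\sqrt\tau\,\frac{d^de^{-d}}{d!}.\tag{6.6}$$
By passing to subsequences, it suffices to treat two cases.

*Case 1: $d$ is fixed.* Then $\tau\to1$, all the ratios are at most $4h/z\to0$, and $\mathbb ES\to d$. So $S$ converges to a Poisson variable of mean $d$, and (6.6) holds.

*Case 2: $d\to\infty$.* Then $\sigma\to\infty$ and $(\mathbb ES-d)/\sigma=O((N\tau^3)^{-1/2})\to0$. The variances of the summands satisfy
$$\sigma_x^2=\frac{zx}{(z-x)^2}\le\frac{1-\tau^2}{\tau^4}\le\frac{4d}{N\tau^4}=o(\sigma^2),$$
and their fourth central moments are $\sigma_x^2+9\sigma_x^4$. Lyapunov's theorem gives $(S-d)/\sigma\to N(0,1)$. Also, for large $n$,
$$|\mathbb Ee^{i\varphi S}|^{-2}=\prod_x\Big(1+4\sigma_x^2\sin^2\frac\varphi2\Big)\ge1+4\sigma^4\sin^4\frac\varphi2,$$
because $\sum_{x<x'}\sigma_x^2\sigma_{x'}^2\ge\sigma^4/4$. Fourier inversion and dominated convergence now give $\mathbb P(S=d)\sim1/(\sigma\sqrt{2\pi})$. This is (6.6), by Stirling's formula.

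Insert (6.4) and (6.6) into (6.5), and apply Stirling's formula to $n!$, $N!$ and $(2h)!$:
$$\mathbb P(X_n=h)\sim\frac{2\pi\tau^{3/2}}h\,\frac{N^{2N+2}e^{-N-d}}{2^{N+1}\,n!\,(2h)^{2h+1}\,d!}\sim\frac{\sqrt\pi\,N^2\tau^{3/2}}{2h^{3/2}}\,2^{-N}\binom N{2h}.$$
Since $N\tau=4h-N\sim4h-n$, this is (c). ∎
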